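\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\OPT}{\mathit{OPT}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\tr}{tr}

\title{Single-Pass Correlation Clustering in Linear Memory:\\ Beyond Factor 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a single-pass streaming algorithm for Correlation Clustering that finds a $(1.3865+\varepsilon)$-approximation in polynomial time using $O(n/\varepsilon)$ words of memory, for every fixed $\varepsilon$ and all sufficiently large $n$. The best factor previously known for this amount of memory was $3+\varepsilon$, due to Chakrabarty and Makarychev. The algorithms with smaller factors, by Cohen-Addad, Lolck, Pilipczuk, Thorup, Yan, and Zhang and by Assadi, Khanna, and Putterman, use $\Omega(n\log n)$ words. Given exponential time, our algorithm finds a $(1+\varepsilon)$-approximation in the same memory. We prove that $\Omega(n/\varepsilon)$ words are necessary for that task.
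\end{abstract}

\section{Introduction}

In this paper, we show that one pass and linear memory are enough to match the best known approximation factor for Correlation Clustering. An instance of this problem, which is due to \citet*{BBC04}, labels every pair of $n$ vertices as positive (similar) or negative (dissimilar). A clustering pays $1$ for each positive pair that it separates and for each negative pair that it joins. We want a clustering of minimum cost.

The \textsc{Pivot} algorithm of \citet*{ACN08} gives a $3$-approximation. Linear programming reduced the factor to $2.06$ \citep{CMSY15}, to $1.994+\varepsilon$ \citep{CLN22}, and to $1.73+\varepsilon$ \citep{CLLN23}. Then \citet{Cao24} introduced the cluster LP and obtained $1.485+\varepsilon$. This year, \citet{GS26} found a better rounding of this LP, with factor $1.3865$.

Single-pass algorithms fall into two groups. Those in the first group keep a constant number of words per vertex. This is the least possible, since even a perfect matching takes $\Omega(n\log n)$ bits to remember. Here \citet*{BCMT23} obtained a $5$-approximation, and \citet{CM23} obtained a $(3+\varepsilon)$-approximation with $O(n/\varepsilon)$ words.

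Algorithms in the second group keep at least logarithmically many words per vertex. \citet{CKLPU24} gave a $(3+\varepsilon)$-approximation, and \citet{BCMT23} gave a $(1+\varepsilon)$-approximation in exponential time. \citet{CLPTYZ24} achieved $1.847+\varepsilon$ in polynomial time with $O(2^{\mathrm{poly}(1/\varepsilon)}n\log n)$ words. Finally, \citet*{AKP25} showed that a sketch of $n\,\mathrm{polylog}(n)$ words suffices to match any offline algorithm, if polynomial memory is available after the stream ends. To our knowledge, no factor below $3$ was known with $O(n)$ words, even in exponential time.

\paragraph{Our Results.} We obtain the approximation factors of the second group with the memory of the first. In particular, we get a polynomial-time $1.387$-approximation that uses $O(n)$ words, both during and after the stream. We also show that the memory needed for a $(1+\varepsilon)$-approximation is $\Theta(n/\varepsilon)$ words.

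\paragraph{Semi-streaming Model.} The vertex set $V$ is known in advance. The positive edges arrive once each, in an arbitrary order, and the algorithm makes one pass over them. A word has $\Theta(\log n)$ bits. As in \citet{CM23}, an algorithm has approximation factor $\alpha$ if its expected cost is at most $\alpha\,\OPT$, where $\OPT$ is the optimal cost. All constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ below are absolute.

\begin{theorem}\label{thm:main}
Fix an integer $k\ge 4$, and let $n\ge n_0(k)=2^{k^{O(1)}}$. Algorithm 1 (see Figure~\ref{fig:alg}) reads the stream once, using $O(kn)$ words of memory and $O(\log k)$ time per edge. It can then output a clustering with approximation factor
\begin{enumerate}[label=(\alph*),noitemsep]
\item $1.3865+O(1/k)$, in polynomial time and $O(kn)$ words;
\item $1+O(1/k)$, in exponential time and $O(kn)$ words;
\item $\alpha\,(1+O(1/k))$, in polynomial time and memory, given any polynomial-time offline algorithm with approximation factor $\alpha$.
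\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\varepsilon\le 1/12$ and $n\ge 2^{2/\varepsilon}$. Every randomized single-pass algorithm with approximation factor $1+\varepsilon$ uses $\Omega(n/\varepsilon)$ words, that is, $\Omega(n\log n/\varepsilon)$ bits.
\end{theorem}

Unlike the algorithm of \citet{CM23}, ours is not practical: $n_0(k)$ is huge, and the exponent of the running time grows with $k$. The larger sketch of \citet{AKP25} also supports deletions and succeeds with high probability, which we do not claim.

\subsection{Related Work}\label{sec:related}

Sketches for Correlation Clustering go back to \citet{ACGMW15}. \citet*{ASW23} studied estimating the optimal cost without finding a clustering. \citet*{LNSW26} recently determined when a logarithmic factor is needed for streaming \textsc{Max-Cut}.

We use several ideas from earlier work. Lists of top-ranked neighbours come from \citet{BCMT23} and \citet{CM23}. Our cores and admissible pairs are a version of the preclustering of \citet{CLLN23}. Like \citet{Cao24}, we get the cores by cleaning a constant-factor solution, and like \citet{GS26}, we locate optimal clusters using the density of their cuts. Sampling vertices at a rate inversely proportional to their degree is due to \citet{AW22}, and our registers are the counters of \citet{DF03}. Recovering a substitute instance from a sketch is the approach of \citet{AKP25}. We build ours iteratively, in the spirit of the weak regularity lemma of \citet{FK99}. Our LP solver is a small-memory variant of the one by \citet{Cao25}. The lower bound adapts the induced-matching argument of \citet*{GKK12}.

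The main new point is a division of labour in the sketch. Only $O(k)$ vertex names per vertex are needed to find the pairs that matter. The labels of these pairs can then be learned, well enough for all clusterings at once, from $o(\log n)$ further bits per vertex.

\section{Single-Pass Streaming Algorithm}

Let $G$ be the graph of positive edges. Let $N(u)$ consist of $u$ and its neighbours in $G$, and put $d(u)=|N(u)|$ and $\vol(S)=\sum_{u\in S}d(u)$. A \emph{fractional instance} $H$ assigns a number $H_{uv}\in[0,1]$ to each pair of distinct vertices. A clustering $C$ pays $H_{uv}$ if it separates the pair and $1-H_{uv}$ otherwise, and $\cost_H(C)$ is the total. A graph is a fractional instance with values in $\{0,1\}$. We write $\clip(x)$ for the point of $[0,1]$ closest to $x$, and set
$$\eta=1/100,\qquad \delta=k^{-15},\qquad \tau=k^{-43},\qquad T=k^{50}.$$

In outline, the algorithm first finds a rough clustering and freezes the parts of it that are almost perfect. Among the remaining vertices, it selects a small set of pairs that might share a cluster. It then learns a fractional instance $H$ on these pairs and clusters $H$.

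The rough clustering $P$ comes from the algorithm of \citet{CM23}. With lists of length $\kappa\ge2$, that algorithm uses $O(\kappa n)$ words and $O(\log\kappa)$ time per edge, and has approximation factor $3+6/(\kappa-1)$. We take $\kappa=2$, so $\E[\cost_G(P)]\le 9\,\OPT$.

For each vertex $u$ we also keep $d(u)$, three lists and $2T$ registers. For $i=0,1,2$, the \emph{list} $L_i(u)$ holds the first $\min(k,d(u))$ vertices of $N(u)$ in a random ordering $\pi_i$ of $V$. For $j=1,\dots,2T$, each vertex $a$ has a random \emph{level} $g_j(a)\in\{0,\dots,\lceil\log_2(n/\delta)\rceil\}$, with $\Pr(g_j(a)\ge h)=2^{-h}$ for every $h$ in this range. The \emph{register} $r_j(u)$ holds $\max_{a\in N(u)}g_j(a)$. All random choices are independent.

\begin{figure}[t]
\begin{mdframed}[linewidth=0.5pt]
\textbf{Initialization phase}
\begin{itemize}[noitemsep,nolistsep]
\item Start the single-pass \textsc{Pivot} algorithm with lists of length $2$.
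\item Draw the orderings $\pi_0,\pi_1,\pi_2$ and the levels $g_j(a)$.
\item For all $u,i,j$, set $d(u)=1$, $L_i(u)=\{u\}$ and $r_j(u)=g_j(u)$.
\end{itemize}
\textbf{Streaming phase}
\begin{itemize}[noitemsep,nolistsep]
\item Pass each edge $(u,v)$ to \textsc{Pivot}. Then update $u$ as follows, and $v$ symmetrically:
\begin{itemize}[noitemsep,nolistsep]
\item Increase $d(u)$ by $1$.
\item For each $i$, insert $v$ into $L_i(u)$ and retain the first $k$ vertices in the order $\pi_i$.
\item For each $j$, set $r_j(u)=\max(r_j(u),g_j(v))$.
\end{itemize}
\end{itemize}
\textbf{Reconstruction and clustering}
\begin{itemize}[noitemsep,nolistsep]
\item Get the clustering $P$ from \textsc{Pivot}. Find the cores using $P$ and $L_0$.
\item Define candidate cores and admissible pairs using $L_1$ and $L_2$.
\item Define $H$ using the registers. Compute its entries on demand.
\item Output the clustering of $H$ given by Lemma~\ref{lem:solve}.
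\end{itemize}
\end{mdframed}
\caption{Algorithm 1}
\label{fig:alg}
\end{figure}

\paragraph{Cores.} Let $P(v)$ be the cluster of $v$ in $P$. Vertex $v$ \emph{passes} if $\big|d(v)-|P(v)|\big|\le\eta|P(v)|$ and at most an $\eta$ fraction of $L_0(v)$ lies outside $P(v)$. If at least a $1-\eta$ fraction of a cluster of $P$ passes, then its passing vertices form a \emph{core}. Vertices outside the cores are \emph{loose}, and $B$ is the set of loose vertices. A \emph{unit} is a core or a single loose vertex. A clustering is \emph{intact} if it splits no core. It is \emph{proper} if, in addition, no cluster contains two cores.

\paragraph{Candidates and admissible pairs.} A core $Q$ is a \emph{candidate} for $u\in B$ if $Q$ meets $L_1(u)$ and $|Q|\le 3d(u)$. Thus $u$ has at most $k$ candidates. Write $u\to v$ if there are vertices
$$a\in L_1(u)\cup\{u\}\quad\text{and}\quad b\in L_2(a)\cap L_2(v)\quad\text{with}\quad d(b)\le k\,d(u).$$
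Two distinct loose vertices $u,v$ form an \emph{admissible} pair if $u\to v$, $v\to u$, and $1/k\le d(u)/d(v)\le k$. Let $\Gamma(u)$ be the set of all such $v$. Given $u$, there are at most $k+1$ choices for $a$, then $k$ choices for $b$, and then $kd(u)$ choices for $v\in N(b)$. Hence,
\begin{equation}\label{eq:gamma}
|\Gamma(u)|\le 2k^3d(u).
\end{equation}

\paragraph{The instance $H$.} We set $H_{uv}=1$ inside each core. Below we define $H$ between loose vertices and their candidates, and on admissible pairs. All other entries are $0$.

Let $h(a)=\lceil\log_2(d(a)/\delta)\rceil$ and $q(a)=2^{-h(a)}$, so that $\delta/(2d(a))\le q(a)\le\delta/d(a)$. If $Q$ is a candidate for $u$, let $Y(u,Q)$ be the average over $j=1,\dots,T$ of
\begin{equation}\label{eq:Y}
\frac{|\{a\in Q: g_j(a)\ge h(u)\}|}{q(u)}\cdot\one\big(r_j(u)\ge h(u)\big).
\end{equation}
We set $H_{uv}=\clip(Y(u,Q)/|Q|)$ for all $v\in Q$.

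For the admissible pairs, we define symmetric matrices $H^1=0,H^2,\dots,H^{T+1}$ indexed by $B$ and supported on these pairs. In round $t$, put
$$\xi(a)=\frac{\one(g_{2t-1}(a)\ge h(a))}{q(a)},\qquad
\widehat M(u,a)=\one\big(r_{2t-1}(u)\ge h(a)\big)-H^t_{ua}\quad\text{for } a\in\Gamma(u),$$
and $\widehat M(u,a)=0$ for $a\notin\Gamma(u)$. Define $\xi'$ and $\widehat M'$ in the same way, with index $2t$ in place of $2t-1$. When $\xi(a)\ne0$, the number $\widehat M(u,a)$ is our guess for the error of $H^t_{ua}$. For each admissible pair $u<v$, let
\begin{equation}\label{eq:Z}
Z_{uv}=\sum_{a\in\Gamma(u)}\sum_{b\in\Gamma(v)}
\frac{\xi(a)\,\xi'(b)\,\widehat M(u,a)\,\widehat M(b,a)\,\widehat M'(v,b)}{\sqrt{d(u)d(a)d(b)d(v)}}
+\sum_{x\in\{u,v\}}\sum_{a\in\Gamma(x)}\frac{\xi(a)\,\widehat M(x,a)}{d(x)},
\end{equation}
and set $H^{t+1}_{uv}=H^{t+1}_{vu}=\clip(H^t_{uv}+\tau Z_{uv})$. Finally, we pick $t^*\in\{1,\dots,T\}$ uniformly at random and let $H$ agree with $H^{t^*}$ on $B$.

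\paragraph{Memory and running time.} The orderings, degrees and lists take $O(kn)$ words, and a list update takes $O(\log k)$ time. A level or a register has $O(\log\log n)$ bits. For $n\ge n_0(k)$, all levels of a vertex therefore fit in one word, and so do all its registers, with a spare bit per field. The coordinatewise maximum of two such words takes $O(1)$ operations.

We never store $H$. An entry of $H^{t+1}$ is an explicit $\mathrm{poly}(n)$-Lipschitz function of $O(n^2)$ entries of $H^t$. So a recursion of depth $T$ on $O(T\log n)$-bit numbers computes any entry of $H$ to within $k^{-4}$, in $n^{O(T)}$ time and $\mathrm{poly}(k)\le n$ words. We round the result to the nearest multiple of $k^{-4}$ in $[0,1]$. Given the sketch and $t^*$, this procedure is deterministic, and from now on $H$ denotes the rounded instance. By~\eqref{eq:gamma}, rounding affects $O(k^3\vol(B))$ pairs. Hence it changes the cost of any clustering by $O(\vol(B)/k)$.

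\subsection{Approximation Factor}

We compare $G$ with $H$ through a graph $G^\circ$ that is used only in the analysis. To obtain $G^\circ$ from $G$, we turn each core into a clique and delete three kinds of edges: edges between different cores, edges from a loose vertex to a core that is not its candidate, and non-admissible edges inside $B$. Let $\Delta$ be the number of pairs that we changed. Every clustering $C$ satisfies
\begin{equation}\label{eq:Delta}
\cost_G(C)\le\Delta+\cost_{G^\circ}(C).
\end{equation}
The first lemma says that an optimal clustering of $G$ pays for almost all of these changes anyway. The second says that $H$ is a good substitute for $G^\circ$.

\begin{lemma}\label{lem:clean}
We have $\E[\vol(B)]=O(\OPT)$. Moreover, there is a random proper clustering $C^\circ$ with $\E[\Delta+\cost_{G^\circ}(C^\circ)]\le(1+O(1/k))\,\OPT$.
\end{lemma}

\begin{lemma}\label{lem:learn}
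There is a random variable $\calE\ge0$ with $\E[\calE]=O(\OPT/k)$ such that, simultaneously for all intact clusterings $C$,
$$|\cost_H(C)-\cost_{G^\circ}(C)|\le\calE+\frac2k\cost_G(C).$$
\end{lemma}

Let $\OPT_H$ be the least $H$-cost of a proper clustering. Let $C_0$ be the clustering into units, and let $\mu=\cost_H(C_0)$. This is the sum of $H_{uv}$ over all pairs that lie in different units.

\begin{lemma}\label{lem:solve}
Given $H$, we can find an intact clustering $C$ with $\E[\cost_H(C)]\le\alpha\,\OPT_H+O(\mu/k)$, using the resources stated in Theorem~\ref{thm:main}. Here $\alpha=1.3865$ in case (a), $\alpha=1$ in case (b), and $\alpha$ is the factor of the offline algorithm in case (c).
\end{lemma}

These lemmas imply Theorem~\ref{thm:main}. First, $\cost_{G^\circ}(C_0)\le\vol(B)$, so Lemma~\ref{lem:learn} and~\eqref{eq:Delta} give $\mu\le\vol(B)+\calE+\frac2k(\Delta+\vol(B))$. By Lemma~\ref{lem:clean}, $\E[\mu]=O(\OPT)$. The same inequalities, applied to $C^\circ$, give
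$$\E[\Delta+\OPT_H]\le\Big(1+\frac2k\Big)\E[\Delta+\cost_{G^\circ}(C^\circ)]+\E[\calE]\le(1+O(1/k))\,\OPT.$$
Applied to the output $C$, they give $(1-2/k)\cost_G(C)\le\Delta+\calE+\cost_H(C)$. Since $\alpha\ge1$,
$$\Big(1-\frac2k\Big)\E[\cost_G(C)]\le\alpha\,\E[\Delta+\OPT_H]+O(\OPT/k)\le\alpha\,(1+O(1/k))\,\OPT.$$
We prove the three lemmas in the next three subsections.

\subsection{Cores and Admissible Pairs}

Fix an optimal clustering $C^*$ of $G$. Splitting a cluster $S\in C^*$ cannot lower the cost. Therefore,
\begin{equation}\label{eq:dense}
\text{every $X\subseteq S$ has at least $|X|\,|S\setminus X|/2$ edges to $S\setminus X$.}
\end{equation}
In particular, $d(u)\ge|N(u)\cap S|>|S|/2$ for all $u\in S$. We also need the familiar fact that $C^*$ does not split an almost isolated near-clique.

\begin{claim}\label{cl:clique}
Let $Q\neq\emptyset$ and $\beta<1/10$. Suppose that $|N(v)\triangle Q|\le\beta|Q|$ for all $v\in Q$. Then some $S\in C^*$ contains $Q$ and has $|S\setminus Q|\le4\beta|Q|$.
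\end{claim}
\begin{proof}
Making $Q$ a cluster of its own changes the status of
$$\sum_{S\in C^*}|S\cap Q|\Big(\frac{|Q\setminus S|}2+|S\setminus Q|\Big)\ge\frac12\sum_{S\in C^*}|S\cap Q|\,|S\triangle Q|$$
pairs. All of them meet $Q$, so the new clustering is wrong on at most $\beta|Q|^2$ of them, and $C^*$ is wrong on the rest. By optimality, there are at most $2\beta|Q|^2$ such pairs. Thus some $S\in C^*$ has $|S\triangle Q|\le4\beta|Q|$. A vertex $v\in Q\setminus S$ would be in at least $|N(v)\cap S|\ge(1-5\beta)|Q|$ disagreements. After moving to $S$, it would be in at most $|N(v)\triangle S|\le5\beta|Q|$, which is fewer. Hence, $Q\subseteq S$.
\end{proof}

\begin{claim}\label{cl:cores}
We have $\E[\vol(B)]=O(\OPT)$. There is a proper clustering $C^\circ$, determined by $P$ and $\pi_0$, such that
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\E[\cost_G(C^\circ)]\le(1+O(1/k))\,\OPT$;
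\item $C^\circ$ and $C^*$ induce the same partition of $B$;
\item if $u\in B$ and a core $Q$ share a cluster of $C^\circ$, then $|Q|\le3d(u)$.
\end{enumerate}
\end{claim}
\begin{proof}
Condition on $P$ and let $D(v)=|N(v)\triangle P(v)|$, so that $\sum_vD(v)=2\cost_G(P)$. Vertex $v$ fails with probability at most $2D(v)/(\eta|P(v)|)$. Indeed, this bound exceeds $1$ if $v$ violates the degree condition. Otherwise it follows from Markov's inequality, because $L_0(v)$ is a uniform sample of $N(v)$. A cluster of $P$ with $f$ failing vertices has at most $f/\eta$ loose vertices, and $d(v)\le|P(v)|+D(v)$. So the expectation of $\vol(B)$ is at most $(1+2/\eta^2)\sum_vD(v)$. Averaging over $P$ proves the first statement.

Call a core vertex $v$ \emph{false} if $|N(v)\setminus P(v)|>2\eta\,d(v)$. A vertex satisfying this inequality has $d(v)=O(D(v))$, and by Chebyshev's inequality it passes with probability $O(1/k)$. Hence, the false vertices have expected volume $O(\OPT/k)$. Consider a core $Q$ that comes from a cluster of $P$ of size $p$. All degrees in $Q$ are within $\eta p$ of $p$. Call $Q$ \emph{spoiled} if it has more than $\eta p$ false vertices. Let $W$ consist of the false vertices and all vertices of spoiled cores. Then $\E[\vol(W)]=O(\OPT/k)$.

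Suppose that $Q$ is not spoiled, and put $Q'=Q\setminus W$. Then $|Q'|\ge(1-2\eta)p$. For $v\in Q'$,
$$D(v)=p-d(v)+2|N(v)\setminus P(v)|\le6\eta p,\qquad\text{so}\qquad|N(v)\triangle Q'|\le8\eta p\le0.09\,|Q'|.$$
By Claim~\ref{cl:clique}, $Q'$ lies in a cluster of $C^*$ of size at most $1.36|Q'|$. It is a strict majority of that cluster, so different sets $Q'$ lie in different clusters.

To obtain $C^\circ$ from $C^*$, make each spoiled core a separate cluster, and move the false vertices of every other core $Q$ to the cluster of $Q'$. The result is proper and satisfies (ii). Only vertices $v\in W$ move, and their old and new clusters have size at most $2d(v)$. So the cost grows by at most $4\vol(W)$, which gives (i). In the situation of (iii), $Q$ is not spoiled and $Q'$ lies in the cluster of $u$ in $C^*$. Thus $(1-2\eta)|Q|\le|Q'|\le2d(u)$.
\end{proof}

We will use the following property of the lists. For every fixed nonempty set $X\subseteq N(u)$,
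\begin{equation}\label{eq:hit}
\Pr\big(\text{the $\pi_i$-first vertex of $X$ is not in $L_i(u)$}\big)\le\frac{d(u)}{k|X|}.
\end{equation}
This is Markov's inequality: the event requires $k$ vertices of $N(u)\setminus X$ to precede all of $X$, and each does so with probability $1/(|X|+1)$.

\begin{claim}\label{cl:adm}
The expected number of non-admissible pairs in $B$ that are joined by $C^*$ is $O(\OPT/k)$.
\end{claim}
\begin{proof}
Condition on $B$, which is independent of $\pi_1$ and $\pi_2$. Let $u,v$ be distinct loose vertices of $S\in C^*$. Put $s=|S|$, $\bar d=\vol(S)/s$ and
$$\theta_{uv}=\frac{d(u)+d(v)+\bar d}{ks}.$$
We show that the pair is non-admissible with probability $O(\theta_{uv})$. We may assume that $\theta_{uv}\le1/200$. Both degrees exceed $s/2$, so their ratio is then at most $k$. By symmetry, it suffices to bound the probability that $u\to v$ fails.

Call $b\in S$ \emph{light} if $d(b)\le100\bar d$. At most $s/100$ vertices of $S$ are not light, and light vertices have $d(b)\le ks/2\le kd(u)$. Call $a$ \emph{good} if $N(a)\cap N(v)$ contains at least $s/100$ light vertices. For a fixed good $a$, by~\eqref{eq:hit}, the $\pi_2$-first of these vertices lies in $L_2(a)\cap L_2(v)$ except with probability $100(d(a)+d(v))/(ks)$. This is $O(\theta_{uv})$ if $a=u$ or $a$ is light. In particular, we are done if $u$ is good.

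Otherwise, the sets $X_u=N(u)\cap S$ and $X_v=N(v)\cap S$ share fewer than $s/50$ vertices. Both are larger than $s/2$. So $|X_u|<0.52s$, and fewer than $s/50$ vertices of $S$ lie in neither set. By~\eqref{eq:dense}, at least $0.124s^2$ edges go from $X_u$ to $S\setminus X_u$. At most $0.011s^2$ of them end outside $X_v$, and at most $0.01s^2$ have an endpoint that is not light. This leaves at least $0.1s^2$ edges from light vertices of $X_u$ to light vertices of $X_v$. The vertices of $X_u$ that are not good account for at most $0.01s^2$ of them. Hence, $N(u)$ contains at least $0.09s$ good light vertices. By~\eqref{eq:hit}, $L_1(u)$ contains one except with probability $O(\theta_{uv})$. We use it as $a$, which is allowed because $\pi_2$ is independent of $\pi_1$.

It remains to add up these bounds. We have $\sum_{v\in S}\theta_{uv}=(d(u)+2\bar d)/k$. If $\partial(S)$ edges leave $S$, then $\bar d\le s+\partial(S)/s\le2d(u)+\partial(S)/s$. The sum over $u\in B$ is therefore at most
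$$\frac1k\Big(5\vol(B)+2\sum_{S\in C^*}\partial(S)\Big)\le\frac{5\vol(B)+4\,\OPT}k.$$
Its expectation is $O(\OPT/k)$ by Claim~\ref{cl:cores}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
Take $C^\circ$ from Claim~\ref{cl:cores}. On each of the $\Delta$ changed pairs, $C^\circ$ disagrees with exactly one of $G$ and $G^\circ$. If it disagrees with $G^\circ$ on $R$ of them, then
$$\Delta+\cost_{G^\circ}(C^\circ)=\cost_G(C^\circ)+2R.$$
Since $C^\circ$ is proper, $R$ counts only deleted edges that have a loose endpoint and lie inside a cluster of $C^\circ$. Claim~\ref{cl:adm} and (ii) bound those inside $B$. Now let $u\in B$ share a cluster with a core $Q$; there is at most one such core. By (iii), the edges from $u$ to $Q$ are deleted only if $L_1(u)$ misses $N(u)\cap Q$. As $C^\circ$ is independent of $\pi_1$, inequality~\eqref{eq:hit} shows that at most $d(u)/k$ of them are deleted in expectation. Thus $\E[R]=O(\OPT/k)$, and (i) completes the proof.
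\end{proof}

\subsection{Reconstruction Error}

We now prove Lemma~\ref{lem:learn}. Throughout, we condition on $P$ and the orderings, so only the levels and $t^*$ are random. The registers give an adjacency test with one-sided error. Conditioned on $g_j(a)\ge h$,
\begin{equation}\label{eq:test}
r_j(u)\ge h\ \text{ always if }a\in N(u),\ \text{ and with probability at most }d(u)2^{-h}\text{ otherwise.}
\end{equation}

Let $Q$ be a candidate for $u$, and let $e(u,Q)=|N(u)\cap Q|$. By~\eqref{eq:test}, the mean of~\eqref{eq:Y} is within $\delta|Q|\le3\delta d(u)$ of $e(u,Q)$. Its second moment is at most $|Q|^2+|Q|/q(u)=O(d(u)^2/\delta)$. Hence,
$$\E\,|Y(u,Q)-e(u,Q)|=O\big(\delta+1/\sqrt{\delta T}\big)\,d(u)=O(d(u)/k^2).$$
Let $\calE_1$ be the sum of $|Y(u,Q)-e(u,Q)|$ over all $u\in B$ and their candidates. Then $\E[\calE_1]=O(\vol(B)/k)$. An intact clustering joins $u$ to all of $Q$ or to none of it, and clipping only reduces the error. So the pairs between $B$ and the cores contribute at most $\calE_1$ to the difference in Lemma~\ref{lem:learn}. Pairs of core vertices contribute nothing.

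We turn to the pairs inside $B$. Let $A$ be the adjacency matrix of $G^\circ[B]$, with zero diagonal, and let $M^t=A-H^t$. For a symmetric matrix $M$ indexed by $B$, define
$$\widetilde M_{uv}=\frac{M_{uv}}{(d(u)d(v))^{1/4}},\qquad m_u=\sum_vM_{uv},\qquad
F(M)=\tr\big(\widetilde M^4\big)+2\sum_{u\in B}\frac{m_u^2}{d(u)}.$$
We show that the updates make $F$ small, and that $F$ controls the error for every clustering.

\begin{claim}\label{cl:sgd}
We have $\E[F(M^{t^*})]=O(\vol(B)/k^4)$.
\end{claim}
\begin{proof}
Condition on the first $t-1$ rounds and write $M=M^t$. Let
$$J_{uv}=\sum_{a,b}\frac{M_{ua}M_{ab}M_{bv}}{\sqrt{d(u)d(a)d(b)d(v)}}+\frac{m_u}{d(u)}+\frac{m_v}{d(v)}.$$
The matrix $J$ is symmetric, and $\sum_{u,v}M_{uv}J_{uv}=F(M)$. We compare $Z_{uv}$ with $J_{uv}$. By~\eqref{eq:gamma} and the degree condition on admissible pairs,
\begin{equation}\label{eq:weights}
\sum_{a\in\Gamma(u)}\frac1{\sqrt{d(u)d(a)}}\le2k^{7/2}.
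\end{equation}

Consider a term of the first sum in~\eqref{eq:Z}, and condition on $\xi(a)\xi'(b)\ne0$. By~\eqref{eq:test} and the degree condition, each of its three guesses differs from the corresponding entry of $M$ with probability at most $k\delta$. All guesses and entries lie in $[-1,1]$, and $\E[\xi(a)\xi'(b)]=1$. So the mean of the numerator is within $6k\delta$ of $M_{ua}M_{ab}M_{bv}$. In the same way, the mean of $\xi(a)\widehat M(x,a)$ is within $k\delta$ of $M_{xa}$. Using~\eqref{eq:weights} and~\eqref{eq:gamma}, we get
$$|\E[Z_{uv}]-J_{uv}|\le6k\delta\cdot4k^7+k\delta\cdot4k^3=O(k^{-7}).$$

Next, let $\Xi_u=\sum_{a\in\Gamma(u)}\xi(a)/\sqrt{d(u)d(a)}$, and define $\Xi'_u$ from $\xi'$ in the same way. The mean of $\Xi_u$ is at most $2k^{7/2}$. Its variance is at most $\sum_{a\in\Gamma(u)}1/(d(u)d(a)q(a))\le4k^3/\delta$. Thus $\E[\Xi_u^2]=O(k^{18})$. We have $|Z_{uv}|\le\Xi_u\Xi'_v+\sqrt k\,(\Xi_u+\Xi_v)$, where $\Xi_u$ and $\Xi'_v$ are independent. Hence, $\E[Z_{uv}^2]=O(k^{36})$.

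Clipping does not increase the distance to $A_{uv}\in\{0,1\}$. Since $\tau k^{36}=k^{-7}$,
$$\E\big[(M^{t+1}_{uv})^2\big]\le\E\big[(M_{uv}-\tau Z_{uv})^2\big]\le M_{uv}^2-2\tau M_{uv}J_{uv}+O(\tau k^{-7}).$$
We sum this over all rounds and over the at most $2k^3\vol(B)$ ordered admissible pairs. The squares telescope, and we obtain
$$2\tau\sum_{t=1}^T\E[F(M^t)]\le2k^3\vol(B)\,\big(1+O(T\tau k^{-7})\big).$$
Dividing by $2\tau T=2k^7$ proves the claim.
\end{proof}

\begin{claim}\label{cl:uniform}
For every clustering $C$, the pairs inside $B$ contribute to $\cost_{G^\circ}(C)-\cost_H(C)$, before rounding, an amount of absolute value at most
$$k^3F(M^{t^*})+\frac{3\vol(B)+2\cost_G(C)}k.$$
\end{claim}
\begin{proof}
Write $M=M^{t^*}$, and let $S_1,S_2,\dots$ be the partition of $B$ induced by $C$. The contribution equals $\frac12\sum_um_u-\sum_i\one_{S_i}^\top M\one_{S_i}$. For the first sum, we use $|m_u|\le km_u^2/d(u)+d(u)/k$.

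For the second sum, let $x_i$ have coordinates $d(v)^{1/4}$ on $S_i$ and $0$ elsewhere. Put $b_i=\|x_i\|^2$, $e_i=x_i/\|x_i\|$ and $a_i=e_i^\top\widetilde Me_i$. Then $\one_{S_i}^\top M\one_{S_i}=a_ib_i$. Jensen's inequality in an eigenbasis of $\widetilde M$ gives $a_i^4\le e_i^\top\widetilde M^4e_i$. The vectors $e_i$ are orthonormal, so $\sum_ia_i^4\le\tr(\widetilde M^4)$. By considering whether $|a_i|\le b_i^{1/3}/k$, we see that
$$|a_i|\,b_i\le k^3a_i^4+b_i^{4/3}/k.$$
By Cauchy--Schwarz, $b_i^{4/3}\le(|S_i|^2)^{1/3}\vol(S_i)^{2/3}\le|S_i|^2+\vol(S_i)$. Finally, each ordered pair $(u,v)$ in $S_i$ either has $v\in N(u)$ or is a disagreement of $C$. So $\sum_i|S_i|^2\le\vol(B)+2\cost_G(C)$. Adding these bounds proves the claim.
\end{proof}

Lemma~\ref{lem:learn} now holds with $\calE=\calE_1+k^3F(M^{t^*})+O(\vol(B)/k)$, where the last term also covers the rounding of $H$. Indeed, the conditional expectation of $\calE$ is $O(\vol(B)/k)$, and $\E[\vol(B)]=O(\OPT)$.

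\subsection{Clustering Phase}

It remains to prove Lemma~\ref{lem:solve}. Fix $H$. If $\mu=0$, we output $C_0$, which has cost $0$. So assume that $\mu>0$, and hence $\mu\ge k^{-4}$. In case (b), we enumerate all proper clusterings, using $O(n)$ additional words.

In the other two cases, any clustering of small $H$-cost will do, because we can make it intact afterwards. Two vertices $u,v$ of a core have $H_{uv}=1$ and the same value towards every other vertex. Suppose they are separated, and $v$ pays at least as much as $u$ towards the other vertices. Then moving $v$ to the cluster of $u$ lowers the cost by at least $1$. After at most $n^2$ such moves, the clustering is intact.

\paragraph{Reduction to graphs.} We use the blow-up of \citet{CMSY15}. The random graph $\widehat G$ has $K=n^4$ copies of every vertex. Copies of the same vertex are adjacent. A copy of $u$ and a copy of $v\ne u$ are adjacent with probability $H_{uv}$, independently. Let $\zeta$ be the maximum, over all clusterings $\widehat C$ of the copies, of the deviation of $\cost_{\widehat G}(\widehat C)$ from its mean. There are at most $(nK)^{nK}$ clusterings, so Hoeffding's inequality gives, for $n\ge n_0(k)$,
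$$\E[\zeta]=O\big((nK)^{3/2}\sqrt{\log n}\big)\le K^2k^{-5}\le K^2\mu/k.$$
Choose a uniformly random \emph{representative} copy of each vertex. If $C$ is the restriction of $\widehat C$ to the representatives, then
\begin{equation}\label{eq:blowup}
\E\big[\cost_H(C)\mid\widehat G,\widehat C\big]\le\big(\cost_{\widehat G}(\widehat C)+\zeta\big)/K^2.
\end{equation}
The optimal cost of $\widehat G$ is at most $K^2\,\OPT_H$ in expectation. Running the offline algorithm on $\widehat G$ therefore proves case (c).

\paragraph{Solving the cluster LP.} For case (a), we need the \emph{cluster LP} of \citet{Cao24}. A solution assigns weights $z_S\ge0$ to vertex sets so that $\sum_{S\ni u}z_S=1$ for all $u$. With $y_{uv}=\sum_{S\ni u,v}z_S$, its cost is
$$\cost_H(z)=\sum_{u<v}\big(H_{uv}(1-y_{uv})+(1-H_{uv})y_{uv}\big).$$

A \emph{group} is a set of units with at most one core; we identify it with its set of vertices. Let $\gain(S)$ be the sum of $2H_{uv}-1$ over the pairs that lie in different units of $S$. If $z$ is supported on groups, then $\cost_H(z)=\mu-\sum_Sz_S\gain(S)$. For a unit $i$, let $w(i)$ be the sum of $H_{uv}$ over the pairs with exactly one vertex in $i$, and let $w(S)=\sum_{i\in S}w(i)$. The weights $w(i)$ add up to $2\mu$. Since $2H_{uv}-1\le H_{uv}$, removing $i$ from a group lowers its gain by at most $w(i)$.

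The next claim finds one profitable group. Its proof uses the piece-by-piece sampling of \citet*{GGR98}, as do \citet{CLPTYZ24} and \citet{Cao25}.

\begin{claim}\label{cl:oracle}
Let $U$ be a set of units with prices $\varphi(i)\ge0$. Suppose that some group $S^*\subseteq U$ has $\gain(S^*)-\varphi(S^*)>2w(S^*)/k$. Then a deterministic search, in polynomial time and $O(n)$ additional words, finds a group $S\subseteq U$ with $\gain(S)-\varphi(S)>w(S)/k$.
\end{claim}
\begin{proof}
Put $f(S)=\gain(S)-\varphi(S)-w(S)/k$ and $w^*=w(S^*)$. We know that $f(S^*)>w^*/k$, and we want $f(S)>0$. Let $S^*$ have $s$ loose vertices and $\nu$ pairs that lie in different units. Since $0<\gain(S^*)\le w^*-\nu$, we have $1\le\nu<w^*$. Also $\binom s2\le\nu$, so $s^2\le4w^*$.

Let $m=8k$ and $\rho=2^{14}k^5$. Split the loose vertices of $U$, in the order of their names, into intervals $I_1,\dots,I_m$ with $s_j=|S^*\cap I_j|\le\lceil s/m\rceil$. Starting from $S=S^*$, for $j=1,\dots,m$ we replace $S\cap I_j$ by another set $X\subseteq I_j$ of size $s_j$. We will keep $f(S)>0$, which implies $w(S)<k\gain(S)\le k\nu<kw^*$.

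At step $j$, let $O$ be the set of the $s-s_j$ loose vertices of $S$ outside $I_j$, and let $H(v,O)=\sum_{x\in O}H_{vx}$. As a function of $X$, the new value of $f$ equals a constant plus
$$\sum_{v\in X}\big(c_v+2H(v,O)\big),$$
up to an error of at most $\binom{s_j}2\le s_js/(2m)$ from the pairs inside $X$. Here $c_v$ is $-\varphi(v)-w(v)/k$ plus the gain between $v$ and the core of $S^*$, if there is one. Estimate $H(v,O)$ from $\rho$ independent uniform samples of $O$; if $O$ is empty, no samples are needed. The expected sum of the squared errors over $v\in I_j$ is at most
$$\frac{|O|}\rho\sum_{v\in I_j}\sum_{x\in O}H_{vx}^2\le\frac{s\,w(S)}\rho\le\frac{skw^*}\rho.$$
Fix a sample that achieves this bound. By Cauchy--Schwarz, the total error on any $s_j$ vertices is at most $2w^*\sqrt{k/\rho}$. Let $X$ consist of the $s_j$ vertices with the largest estimates of $c_v+2H(v,O)$. This step lowers $f$ by at most $8w^*\sqrt{k/\rho}+s_js/m$. The losses of all steps add up to at most $8mw^*\sqrt{k/\rho}+4w^*/m=w^*/k$, so $f$ stays positive.

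The final group is determined by the core, the intervals, the numbers $s_j$ and the samples. We try all $n^{O(m\rho)}$ possibilities, one at a time, and evaluate $f$ on each resulting group.
\end{proof}

Following \citet{Cao25}, we combine such groups over a constant number of rounds. We update the prices by online gradient steps \citep{Zin03}, and save memory by recomputing the groups when they are needed.

\begin{claim}\label{cl:lp}
There is a solution $z$ with $\cost_H(z)\le\OPT_H+6\mu/k$ whose sets and weights we can list, as often as we wish, in polynomial time and $O(n)$ additional words.
\end{claim}
\begin{proof}
We run $k^4$ rounds. In round $t$, the price of unit $i$ is $\varphi_t(i)=x_t(i)w(i)$, where $x_1(i)=0$. We apply the search of Claim~\ref{cl:oracle} to the units not yet covered in this round, until it fails. This gives a family $\calF_t$ of disjoint groups. Let $\lambda_t(i)=k$ if $\calF_t$ covers $i$, and $\lambda_t(i)=0$ otherwise. Set
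$$x_{t+1}(i)=\clip\big(x_t(i)+k^{-3}(\lambda_t(i)-1)\big).$$

Let $U$ be the set of units left uncovered in round $t$. Since the search failed on $U$, each cluster $S$ of the best proper clustering satisfies
$$\gain(S)-\varphi_t(S)\le\gain(S\cap U)-\varphi_t(S\cap U)+w(S\setminus U)\le2w(S)/k+w(S\setminus U).$$
The covered units have total weight at most $k\sum_{S\in\calF_t}(\gain(S)-\varphi_t(S))$. Summing over the clusters and rearranging, we get
\begin{equation}\label{eq:round}
k\sum_{S\in\calF_t}\gain(S)\ge\mu-\OPT_H-\frac{4\mu}k+\sum_iw(i)\,x_t(i)\,(\lambda_t(i)-1).
\end{equation}

Fix a unit $i$ and drop it from the notation. For $x\in\{0,1\}$,
$$(x_{t+1}-x)^2\le(x_t-x)^2+2k^{-3}(x_t-x)(\lambda_t-1)+k^{-4}.$$
Summing over $t$ shows that the average of $x_t(\lambda_t-1)$ is at least $\max(\bar\lambda-1,0)-1/k$, where $\bar\lambda$ is the average of $\lambda_t$. Now give weight $k^{-3}$ to every group of every family. By averaging~\eqref{eq:round}, the total weighted gain is at least
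$$\mu-\OPT_H-\frac{6\mu}k+\sum_iw(i)\max(\bar\lambda(i)-1,0).$$
Unit $i$ is covered with total weight $\bar\lambda(i)$. We keep it only in the first $k^3$ groups that contain it, which loses at most $w(i)\max(\bar\lambda(i)-1,0)$. If $\bar\lambda(i)<1$, we add the group $\{i\}$, whose gain is $0$, with weight $1-\bar\lambda(i)$. This is the required solution.

We store only the $k^4\le\log_2 n$ bits per unit that tell in which rounds it was covered. They determine all prices, so we can recompute and trim one family at a time.
\end{proof}

\paragraph{Rounding.} We use the rounding theorem of \citet{GS26}, which involves two procedures. \emph{Cluster rounding} repeatedly samples, with probability proportional to $z_S$, a set $S$ that contains an unclustered vertex. The unclustered vertices of $S$ form a new cluster. \emph{Pivot rounding} repeatedly picks a uniformly random unclustered vertex $u$ and samples $S\ni u$ with probability $z_S$. Every other unclustered vertex $v$ then joins the new cluster of $u$ independently. The probability of joining is an explicit function of the sign of $uv$, of $y_{uv}$, and of whether $v\in S$.

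\begin{theorem}[\citealp{GS26}]\label{thm:rounding}
For every graph and every solution $z$ of its cluster LP, the cheaper of the outputs of the two procedures has expected cost at most $1.3865$ times the cost of $z$.
\end{theorem}

The constant in Theorem~\ref{thm:main}(a) comes only from this theorem. The earlier rounding of \citet{Cao24} has the same form and would give $1.485$.

Lift the solution of Claim~\ref{cl:lp} to $\widehat G$ by replacing each vertex with all of its copies. The lifted solution has expected cost $K^2\cost_H(z)$. Run both procedures on $\widehat G$, restrict their outputs to the representatives, and keep the one with the smaller $H$-cost. By Theorem~\ref{thm:rounding} and~\eqref{eq:blowup}, its expected cost is at most
$$1.3865\,\cost_H(z)+\mu/k\le1.3865\,\OPT_H+O(\mu/k).$$

We can do this without storing $\widehat G$. Cluster rounding ignores the edges and never separates copies of a vertex, so we run it directly on $V$. Pivot rounding looks at a pair only when one of its vertices is the pivot, and hence at most once. We draw the sign of the pair at that moment and then forget it. The unclustered copies of a vertex, other than its representative, are interchangeable. So for each vertex we keep only their number and the cluster of the representative, once it has one. Claim~\ref{cl:lp} lets us compute $y_{uv}$ and sample sets. The simulation takes polynomial time and $O(n)$ additional words. This proves Lemma~\ref{lem:solve}, and with it Theorem~\ref{thm:main}.

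\section{Memory Lower Bound}

We now prove Theorem~\ref{thm:lower}. The first part of the stream consists of many random matchings. The second part forces the algorithm to reveal a large portion of some of them, and the algorithm does not know in advance which ones.

Let $\ell=\lfloor1/(4\varepsilon)\rfloor-1\ge2$, $m=\lfloor n/2^{\ell+1}\rfloor$ and $\nu=2^\ell m$. Replace each point of the hypercube $\{0,1\}^\ell$ by a block of $m$ vertices. Replace each edge of the hypercube by an independent, uniformly random perfect matching between its two blocks. These $\ell\nu/2$ edges form the first part of the stream.

For $i\in\{1,\dots,\ell\}$ and $c\in\{0,1\}$, let $U_{i,c}$ be the union of the blocks $x$ with $\sum_{j\ne i}x_j\equiv c\pmod 2$. This set has $\nu/2$ vertices. It induces a matching with $\nu/4$ edges, all in direction $i$. The $2\ell$ induced matchings partition the first part of the stream. The second part depends only on $(i,c)$. It attaches a new leaf to each of the $\nu/2$ block vertices outside $U_{i,c}$. All remaining vertices are isolated.

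\begin{claim}\label{cl:decode}
From $(i,c)$ and the output of an algorithm with approximation factor $1+\varepsilon$, we can compute a set of disjoint pairs that contains, in expectation, at least half of the edges induced by $U_{i,c}$.
\end{claim}
\begin{proof}
The graph has $|E|=(\ell+1)\nu/2\le\nu/(8\varepsilon)$ edges. It has a matching of size $3\nu/4$, so $\OPT\le|E|-3\nu/4$. Therefore the output $C$ satisfies
$$\E\big[\,|E|-\cost_G(C)\big]\ge3\nu/4-\varepsilon|E|\ge5\nu/8.$$
The quantity $|E|-\cost_G(C)$ is the number of positive pairs inside clusters minus the number of negative ones. The graph is bipartite, with sides that do not depend on the random matchings. Suppose a cluster has $a$ vertices on one side, $b\ge a$ on the other, and $t$ negative pairs across the sides. It contributes
$$ab-2t-\binom a2-\binom b2=a-2t-\binom{b-a}2\le a-t.$$
Pair its $a$ vertices with distinct vertices on the other side, in any fixed way. At least $a-t$ of these pairs are edges. Doing so in every cluster gives disjoint pairs, at least $5\nu/8$ of which are edges in expectation. Every edge not induced by $U_{i,c}$ contains one of the $\nu/2$ block vertices outside $U_{i,c}$. So in expectation at least $\nu/8$ of the pairs are edges induced by $U_{i,c}$.
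\end{proof}

Suppose that the algorithm uses $s$ bits, and give the decoder its random choices for free. Starting from the memory state after the first part, run all $2\ell$ continuations and apply Claim~\ref{cl:decode}. For each random matching, this gives a guess for the partner of every vertex in the first of its two blocks. In expectation, at most half of these $\ell\nu/2$ guesses are wrong. The matchings are determined by the memory state, one bit per guess telling whether it is right, and the true partner for each wrong guess. Each matching has entropy $\log_2m!\ge m(\log_2m-2)$. Hence,
$$s+\frac{\ell\nu}2+\frac{\ell\nu}4\log_2m\ge\frac{\ell\nu}2(\log_2m-2),
\qquad\text{that is,}\qquad s\ge\frac{\ell\nu}4(\log_2m-6).$$
For $\varepsilon\le1/12$ and $n\ge2^{2/\varepsilon}$, we have $\ell\ge1/(12\varepsilon)$, $\nu\ge n/4$ and $\log_2m-6\ge\frac12\log_2n$. Thus $s=\Omega(n\log n/\varepsilon)$, which proves Theorem~\ref{thm:lower}.

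\end{document}
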